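\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Iso}{\operatorname{Iso}(\R)}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{Sym}}
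\newcommand{\Mi}{\mathfrak{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SEC}[1]{\textsection\ref{sec:#1}}
\newcommand{\END}{\hfill$\vartriangleleft$}

\title{The M\"obius symmetry groups of all celestial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the full group of M\"obius symmetries of every real algebraic surface that contains at least two circles through a general point, in spheres of any dimension. Exactly 25 groups occur, and the finite ones have order at most~32. This removes the dimension hypothesis from a theorem of Lubbes, which describes the identity component of the group when its dimension is at least two.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this article is to prove Theorem~\ref{thm:main}, which lists the conformal symmetry groups of the surfaces that are covered by circles in more than one way. Three examples show what can happen. A ring torus is an orbit of a two-dimensional group of M\"obius transformations. The surface $\{(\zeta,t\zeta)\mid |\zeta|=1,\ t\in\R\}$ in $\C^2=\R^4$ is covered by lines and by circles, and its group is one-dimensional. The Bohemian dome $(\cos\alpha+\cos\beta,\sin\alpha,\sin\beta)$ has exactly sixteen symmetries. Lubbes \cite[Theorem~1]{aut} classified the surfaces whose group has dimension at least two, and computed the identity components. We solve the unrestricted problem.

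\medskip\noindent
\textbf{Problem.} \emph{Find the full M\"obius symmetry group of each real surface that contains at least two circles through a general point.}
\medskip

Analytic surfaces with two analytic families of circles are algebraic \cite{sch}. Their degrees and embedding dimensions are listed in \cite{pen}, and those with infinitely many circles through a point are found in \cite{kol} (see Theorem~\ref{thm:types}). In three-space they are described in \cite{sko} (see Theorem~\ref{thm:sk}), and their singular loci in \cite{self}. For the quartic surfaces in three-space, the normal forms and circle counts are classical \cite{tak,pot}, and we only read off the groups. The Euclidean symmetries of Dupin cyclides are computed in \cite{alc}. Our surfaces are projections of del Pezzo surfaces, whose biregular automorphisms are studied in \cite{yas,boi,che}. The question here is which subgroups are the exact stabilizer of an ambient sphere. As in \cite[Section~5]{aut}, we encode that sphere as a quadratic form.

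Let $\S^n\subset\P^{n+1}$ be the quadric $-x_0^2+x_1^2+\dots+x_{n+1}^2=0$. Its real projective automorphisms are the \emph{M\"obius transformations}. By a \emph{surface} we mean an irreducible projective surface over $\R$ whose real points are Zariski dense. Maps are real unless stated otherwise. Following \cite{aut}, a surface $X\subseteq\S^n$ of degree $d$ is \emph{celestial} of \emph{type} $\bT(X)=(\lambda,d,n)$ if it spans $\P^{n+1}$ and a general real point of $X$ lies on exactly $\lambda\ge2$ circles in $X$. We write $\bG(X)$ for the group of all M\"obius transformations that map $X$ to itself, and $\bM(X)$ for its identity component. The \emph{moduli dimension} $\bD$ of a family of surfaces is the semialgebraic dimension of its set of M\"obius equivalence classes.

We denote by $D_4$ the dihedral group of order 8, by $S_3$ the symmetric group, and by $\Iso$ the isometry group of a line. We put
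\[
W:=\Z_2^2\wr\Z_2\quad(\text{of order }32),\qquad O_k:=\OO(2)\times\Z_2^k .
\]
We write the torus $T:=\SO(2)\times\SO(2)$ as the group of triples of unit complex numbers with product~1. It is acted on by the inversion $\iota$ and by $S_3$. For a transposition $\tau\in S_3$ we put
\[
T_2:=T\rtimes\langle\iota\rangle,\qquad
T_4:=T\rtimes\langle\iota,\tau\rangle,\qquad
T_{12}:=T\rtimes(S_3\times\langle\iota\rangle).
\]

\begin{theorem}\label{thm:main}
\textbf{\textup{(symmetry groups of celestial surfaces)}}\\
Each celestial surface $X\subseteq\S^n$ belongs to exactly one family in Table~\ref{tab:main}, and $\bG(X)$ is isomorphic as a Lie group to a group in the corresponding row. Each group in a row is attained by a member of that family, for every indicated value of $n$. The family has moduli dimension $\bD$.

In particular, exactly 25 groups occur, and ten of them are finite.
\end{theorem}

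\begin{table}[!ht]
\caption{See Theorem~\ref{thm:main}. The names are explained in Definition~\ref{def:names}.}
\label{tab:main}
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcl}
$\bT(X)$ & $\bG(X)$ & $\bD$ & name\\\hline
\multicolumn{4}{c}{$\dim\bM(X)\ge2$}\\\hline
$(\infty,2,2)$ & $\operatorname{PO}(3,1)$ & 0 & 2-sphere\\
$(\infty,4,4)$ & $\SO(3)$ & 0 & Veronese surface\\
$(2,8,7)$ & $T_2,\ T_4,\ \OO(2)^2,\ \OO(2)\wr\Z_2$ & 3 & dS\\
$(2,8,5)$ & $T_2,\ \OO(2)^2$ & 2 & dS\\
$(3,6,5)$ & $T_2,\ T_4,\ T_{12}$ & 2 & dP6\\
$(4,4,3)$ & $\OO(2)^2,\ \OO(2)\wr\Z_2$ & 1 & ring cyclide\\
$(2,4,3)$ & $\Iso\times O_1$ & 1 & circular cone\\
$(2,4,3)$ & $\Iso\times O_0$ & 0 & circular cylinder\\\hline
\multicolumn{4}{c}{$\dim\bM(X)=1$}\\\hline
$(2,8,7)$ & $\SO(2),\ O_0,\ O_1,\ O_2$ & 6 & dS $\mathrm I_{33}$\\
$(2,8,6)$ & $\SO(2),\ O_0,\ O_1,\ O_2$ & 5 & dS $\mathrm I_{32}$\\
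$(2,8,5)$ & $\SO(2),\ O_0,\ O_1,\ O_2$ & 5 & dS $\mathrm I_{23}$\\
$(2,8,4)$ & $\SO(2),\ O_0,\ O_1,\ O_2$ & 4 & dS $\mathrm I_{22}$\\
$(2,8,5)$ & $O_0,\ O_1$ & 3 & dS $\mathrm I_{31}$\\
$(2,8,3)$ & $O_0,\ O_1$ & 2 & dS $\mathrm I_{21}$\\
$(2,8,7)$ & $O_0,\ O_1$ & 4 & dS $\mathrm{II}_{23}$\\
$(2,8,6)$ & $O_0,\ O_1$ & 3 & dS $\mathrm{II}_{22}$\\
$(2,8,5)$ & $O_0,\ O_1$ & 3 & dS $\mathrm{II}_{13}$\\
$(2,8,4)$ & $O_0$ & 2 & dS $\mathrm{II}_{12}$\\
$(3,6,5)$ & $O_0,\ O_1$ & 3 & dP6\\
$(3,6,4)$ & $O_0,\ O_1$ & 2 & dP6\\
$(2,6,5)$ & $O_0,\ O_1$ & 2 & weak dP6\\
$(2,6,4)$ & $O_0,\ O_1$ & 1 & weak dP6\\
$(5,4,3)$ & $O_2$ & 2 & Perseus cyclide\\
$(3,4,3)$ & $O_1$ & 1 & circular hyperboloid\\
$(3,4,3)$ & $\Iso\times\Z_2^3$ & 2 & elliptic cone\\
$(3,4,3)$ & $\Iso\times\Z_2^2$ & 1 & elliptic cylinder\\\hline
\multicolumn{4}{c}{$\dim\bM(X)=0$}\\\hline
$(2,8,n)$, $4\le n\le7$ & $1,\ \Z_2,\ \Z_2^2,\ \Z_2^3,\ \Z_2^4,\ D_4,\ D_4\times\Z_2,\ W$ & $13-\binom{8-n}2$ & dS\\
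$(2,8,3)$ & $\Z_2,\ \Z_2^2,\ \Z_2^3,\ D_4,\ D_4\times\Z_2$ & 3 & dS\\
$(3,6,n)$, $4\le n\le5$ & $1,\ \Z_2,\ \Z_2^2,\ S_3,\ S_3\times\Z_2$ & $n+1$ & dP6\\
$(2,6,n)$, $4\le n\le5$ & $1,\ \Z_2,\ \Z_2^2$ & $n$ & weak dP6\\
$(6,4,3)$ & $\Z_2^4,\ W$ & 3 & Blum cyclide\\
$(4,4,3)$ & $\Z_2^3$ & 2 & elliptic hyperboloid\\
$(2,4,3)$ & $\Z_2^2,\ \Z_2^3,\ \Z_2^4,\ D_4,\ D_4\times\Z_2$ & 3 & other cyclides\\\hline
\end{tabular}
\end{table}

The proof gives normal forms from which the group of a given surface and its action can be read off. For the eighteen families with $\dim\bM(X)=1$ it also gives the exact range of the parameters, and thus a classification up to M\"obius equivalence. We do not tabulate singular loci.

The first eight families and their groups $\bM(X)$ are those of \cite[Theorem~1]{aut}. We do not use that theorem, and we correct two entries of its arXiv version. The surface of type $(2,8,5)$ is singular along two complex lines (Remark~\ref{rmk:sing}). The circular cones, or spindle cyclides, have $\bD=1$ instead of $0$, since the opening angle is a M\"obius invariant (\SEC{cyc}).

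\begin{corollary}\label{cor:main}
Let $X\subseteq\S^n$ be a celestial surface.
\begin{itemize}
\item[\bf a)] If $X$ has more than 32 M\"obius symmetries, or one whose order is not in $\{1,2,3,4,6\}$, then it has a one-parameter group of them. The number 32 is sharp for each $3\le n\le7$.
\item[\bf b)] If $n=3$, then $\bG(X)$ contains an involution. Each type with $n\ge4$ and $\lambda<\infty$ contains surfaces with trivial group.
\item[\bf c)] Unless $X$ is a 2-sphere, a quadratic cone or a quadratic cylinder, it is M\"obius equivalent to a surface whose M\"obius symmetries are all isometries of the unit sphere.
\end{itemize}
\end{corollary}

\begin{definition}\label{def:names}
\textbf{(names of families)}\\
As in \cite{pen}, we call a celestial surface of type $(2,8,n)$, $(3,6,n)$ or $(2,6,n)$ a \emph{dS}, \emph{dP6} or \emph{weak dP6}, respectively. A dS with $\dim\bM(X)=1$ is of kind I if $\bM(X)$ preserves every circle in one of its two pencils, and of kind II otherwise. The subscripts are the ranks $r,s$ of Propositions~\ref{prp:I} and~\ref{prp:II}. A surface in $\S^3$ is named after a quadric if it has such a quadric as a stereographic projection. In the table, hyperboloids have one sheet, and ``elliptic'' excludes ``circular''. Equations for the ring, Perseus and Blum cyclides are given in \SEC{cyc}.\END
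\end{definition}

\begin{remark}
\textbf{(overview)}\\
In \SEC{forms} we identify $\bG(X)$, for $d\in\{6,8\}$, with the stabilizer of a Lorentzian quadratic form on the normalization of $X$. In \SEC{normal} we attach to a dS a strictly convex function on a product of two hyperbolic planes. Its minimum reduces the problem to a linear action of $\OO(2)\wr\Z_2$. We find the infinite stabilizers of this action in \SEC{inf} and the finite ones in \SEC{fin}. The sextics are treated in \SEC{six}. We treat the quartics in \SEC{cyc}, which ends with the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.\END
\end{remark}

\section{Quadratic forms on anticanonical models}
\label{sec:forms}

In this section we translate the problem into linear algebra. We start from \cite[Theorems~1, 3 and~4]{pen} and \cite[Theorem~23]{kol}.

\begin{theoremext}\label{thm:types}
\textbf{\textup{[Koll\'ar, 2018; Lubbes, 2021]}}\\
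A celestial surface $X$ of type $(\lambda,d,n)$ is one of the following.
\begin{itemize}
\item[\bf a)] The sphere $\S^2$, or a Veronese surface in $\S^4$, which is unique up to M\"obius equivalence. Here $\lambda=\infty$.
\item[\bf b)] A quartic complete intersection of $\S^3$ with another quadric.
\item[\bf c)] A degree preserving linear projection of one of the following anticanonical models:
\begin{itemize}
\item $Y_8$, of $\S^1\times\S^1$, where $\bT(X)=(2,8,n)$ and $3\le n\le7$;
\item $Y_6$, of $\S^1\times\S^1$ blown up in two complex conjugate points that do not lie in a common fiber, where $\bT(X)=(3,6,n)$ and $4\le n\le5$;
\item $Y_6'$, of $\S^1\times\S^1$ blown up in two complex conjugate points in a common fiber, where $\bT(X)=(2,6,n)$ and $4\le n\le5$.
\end{itemize}
\end{itemize}
\end{theoremext}

Let $Y\subset\P(V\otimes\C)$ be one of $Y_8,Y_6,Y_6'$, where $V$ is a real vector space of dimension $d+1$. Over $\C$ it is the toric surface of a lattice polygon with one interior lattice point; monomial parametrizations appear in \SEC{inf} and \SEC{six}. Hence its homogeneous coordinate ring $R$ is normal and Gorenstein, with Hilbert series $(1+(d-2)t+t^2)/(1-t)^3$ \cite[Section~6.3]{bh}. So the space $I_2(Y)$ of real quadratic forms that vanish on $Y$ has dimension 20 if $d=8$, and 9 if $d=6$. We use the same letter for a quadratic form and its symmetric bilinear form.

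\begin{definition}
\textbf{(admissible forms)}\\
Suppose that $q\in I_2(Y)$ has one negative and $n+1$ positive squares. Let $K\subset V$ be its kernel and $\rho$ the projection with center $\P(K\otimes\C)$. We call $q$ \emph{admissible} if this center is disjoint from $Y$ and $\rho$ maps $Y$ birationally onto its image $X_q$. We identify the quadric that $q$ defines in the target of $\rho$ with $\S^n$, so that $X_q\subset\S^n$.\END
\end{definition}

Parts a) and b) of the next lemma adapt the M\"obius pairs of \cite[Section~5]{aut}.

\begin{lemma}\label{lem:adm}
\textbf{\textup{(properties of admissible forms)}}
\begin{itemize}
\item[\bf a)] Up to M\"obius equivalence, the surfaces in Theorem~\ref{thm:types}c are exactly the $X_q$ with $q$ admissible.
\item[\bf b)] The M\"obius transformations that map $X_q$ to $X_{q'}$ correspond bijectively to the $g\in\aut(Y)$ with $q'\circ g\in\R_{>0}\,q$.
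\item[\bf c)] Admissibility is an open condition among the forms in $I_2(Y)$ of a fixed rank. If $d=6$, $n\ge4$ and the center is disjoint from $Y$, then $\rho$ is automatically birational.
\item[\bf d)] Let $q$ be admissible, and let $Z\subset V\setminus\{0\}$ be a connected set of vectors that represent points of $Y$. Then $q(x,x')\le0$ for $x,x'\in Z$, with equality only if $\rho(x)=\rho(x')$ in $\S^n$.
\end{itemize}
\end{lemma}

\begin{proof}
a) A projection preserves the degree exactly if its center misses $Y$ and it is birational. In that case the equation of $\S^n$ pulls back to an admissible form. Conversely, the two rulings of $\S^1\times\S^1$ give two pencils of circles on $X_q$. So $X_q$ is celestial, and its normalization is $Y$.

b) A M\"obius transformation $\alpha\colon X_q\to X_{q'}$ lifts uniquely to an automorphism $g$ of the normalization. It is linear, as the embedding of $Y$ is anticanonical. The linear maps $\rho'\circ g$ and $\alpha\circ\rho$ have no base points on $Y$ and define the same morphism there. Their ratio is therefore a regular function on $Y$, and so a constant. Hence $q'\circ g$ is a multiple of $q$, and the signature forces the factor to be positive. Conversely, such a $g$ maps kernel to kernel and descends to a M\"obius transformation.

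c) On forms of fixed rank the signature is locally constant and the kernel varies continuously. So the center stays disjoint from $Y$. Choose a smooth complex point $y\in Y$ at which $\rho$ is an immersion and which is alone in its fiber. Since $Y$ is compact, both properties persist for nearby forms. A finite morphism with a fiber that is one reduced point is birational onto its image. For the second assertion, the degree of the image divides 6, and a surface that spans $\P^{n+1}$ has degree at least $n\ge4$.

d) The image of $Z$ in $V/K$ is a connected set of nonzero null vectors. It therefore lies in one half of the light cone, where the assertion is the reversed Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:dim}
\textbf{\textup{(moduli dimension for finite groups)}}\\
Fix $Y$ and $n$. If the family of surfaces $X_q\subset\S^n$ with finite group is nonempty, then
\[
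\bD=\dim I_2(Y)-\tbinom{d-n}{2}-\dim\aut(Y)-1 .
\]
\end{lemma}

\begin{proof}
Let $q$ be admissible, and let $U\subseteq R_1$ be the space of linear forms that vanish on $K$. It has no base points on $Y$, so three general elements of $U$ form a regular sequence in $R$. The quotient $\bar R$ by these is Gorenstein with Hilbert function $(1,d-2,1)$. Thus the pairing $\bar R_1\times\bar R_1\to\bar R_2$ is perfect. Since $\dim U>3$, we obtain $U\cdot R_1=R_2$. It follows that every quadratic form on $K$ is the restriction of a form in $I_2(Y)$.

The forms on $V$ of rank $n+2$ make up a manifold of codimension $\binom{d-n}2$, whose tangent space at $q$ is $\{f\mid f|_K=0\}$. We have shown that $I_2(Y)$ meets it transversally at $q$. The admissible forms with finite group are open in the intersection, by Lemma~\ref{lem:adm}c and semicontinuity of the stabilizer dimension. Their equivalence classes have dimension $\dim\aut(Y)+1$ by Lemma~\ref{lem:adm}b.
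\end{proof}

\section{Normal forms for \texorpdfstring{$\P^1\times\P^1$}{P1xP1}}
\label{sec:normal}

In this section we replace the noncompact group $\aut(Y_8)$ by a compact subgroup.

Let $\eta=\diag(\eta_0,\eta_1,\eta_2):=\diag(-1,1,1)$ on $\R^3$, with basis $e_0,e_1,e_2$. We regard $V=\R^3\otimes\R^3$ as the space of matrices $x=(x_{ij})$, with basis $e_{ij}:=e_i\otimes e_j$. Then
\[
Y_8=\{u\otimes v\mid \eta(u)=\eta(v)=0\},\qquad
\aut(Y_8)=(\SO(\eta)\times\SO(\eta))\rtimes\langle\tau\rangle,
\]
where $(g,h)x=gxh^\top$ and $\tau x=x^\top$. The space of quadratic forms on $V$ splits as $(\sym^2\otimes\sym^2)\oplus(\Lambda^2\otimes\Lambda^2)$. The second summand vanishes on $Y_8$, and the first restricts to $(\sym^2/\eta)\otimes(\sym^2/\eta)$. So the forms in $I_2(Y_8)$ are given by
\begin{equation}\label{eq:abc}
q(u\otimes v,u'\otimes v')=a(u,u')\,\eta(v,v')+\eta(u,u')\,b(v,v')+(u\times u')^\top c\,(v\times v'),
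\end{equation}
where $a,b,c$ are real $3\times3$ matrices and $a,b$ are symmetric. The only ambiguity is the \emph{shift} $(a,b)\mapsto(a+t\eta,b-t\eta)$. We call $q$ \emph{balanced} if $a_{01}=a_{02}=b_{01}=b_{02}=0$.

We embed $\OO(2)$ into $\SO(\eta)\cap\SO(3)$ by $g\mapsto\diag(\det g,g)$ and put
\[
N:=(\OO(2)\times\OO(2))\rtimes\langle\tau\rangle .
\]
The next proof chooses a representative of an orbit by minimizing a convex function, an idea familiar from \cite{kn}.

\begin{proposition}\label{prp:bal}
\textbf{\textup{(balanced forms)}}\\
Each admissible $q\in I_2(Y_8)$ is equivalent under $\aut(Y_8)$ to a balanced form. Each equivalence between balanced admissible forms lies in $N$. If $q$ is balanced and admissible, then $q(e_{00})<0$ and $\bG(X_q)$ is the stabilizer of $q$ in $N$.
\end{proposition}

\begin{proof}
Let $\mathcal H=\{o\in\R^3\mid\eta(o)=-1\}/\pm$ be the hyperbolic plane. The group $\aut(Y_8)$ acts transitively on $\mathcal H\times\mathcal H$, and $N$ is the stabilizer of $(e_0,e_0)$. Put
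\[
F(o,o'):=-q(o\otimes o').
\]
A geodesic in $\mathcal H\times\mathcal H$ can be written as
\[
o=e^{\alpha t}u_++e^{-\alpha t}u_-,\qquad o'=e^{\beta t}v_++e^{-\beta t}v_-,\qquad(\alpha,\beta)\ne(0,0),
\]
where $u_\pm$ and $v_\pm$ are two pairs of independent future null vectors. As $q$ vanishes on $Y_8$, we have along this geodesic
\[
F=A_+e^{2\alpha t}+A_-e^{-2\alpha t}+B_+e^{2\beta t}+B_-e^{-2\beta t}+C,
\]
with $A_\pm=-2q(u_\pm\otimes v_+,u_\pm\otimes v_-)$ and $B_\pm=-2q(u_+\otimes v_\pm,u_-\otimes v_\pm)$. All five coefficients are nonnegative by Lemma~\ref{lem:adm}d. The projection $\rho$ maps a real fiber of $Y_8$ either isomorphically onto a conic or two-to-one onto a real line. The latter is impossible in $\S^n$. Hence $A_\pm,B_\pm>0$.

So $F$ is positive, strictly convex and unbounded along each geodesic ray. An unbounded closed convex subset of $\mathcal H\times\mathcal H$ contains a ray, so the sublevel sets of $F$ are compact. Thus $F$ has exactly one critical point. Since $q(e_{00},e_{i0})=-a_{0i}$ and $q(e_{00},e_{0i})=-b_{0i}$ for $i=1,2$, this point is $(e_0,e_0)$ exactly if $q$ is balanced. This proves the first two assertions. Finally, $N$ preserves the value $q(e_{00})=-F(e_0,e_0)<0$, so an element of $N$ that rescales $q$ fixes it.
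\end{proof}

In the remainder of this section and in \SEC{inf} and \SEC{fin}, all forms are balanced. We write $G$ for the stabilizer of $q$ in $N$, and $G_0:=G\cap(\OO(2)\times\OO(2))$. The action of $N$ is
\[
(g,h)\colon(a,b,c)\mapsto(gag^\top,hbh^\top,gch^\top),\qquad
\tau\colon(a,b,c)\mapsto(b,a,c^\top).
\]
An element $(g,h)$ preserves $a_{00}$, so it fixes $q$ exactly if it fixes $(a,b,c)$. The same holds for all elements of $N$ once we shift so that $a_{00}=b_{00}$.

Using $N$ we can achieve $a=\diag(a_0,a_1,a_2)$ and $b=\diag(b_0,b_1,b_2)$. Then
\begin{equation}\label{eq:nf}
q(x)=\sum_{i,j}d_{ij}\,x_{ij}^2+2\sum_{i,j}c_{ij}\operatorname{cof}_{ij}(x),\qquad d_{ij}:=a_i\eta_j+\eta_ib_j,
\end{equation}
where $\operatorname{cof}_{ij}(x)$ are the cofactors of $x$. Let $E=\{1,r_0,r_1,r_2\}\subset\OO(2)$ be the group of diagonal matrices, where $r_k$ fixes $e_k$ and negates the other two basis vectors. We identify $W$ with $(E\times E)\rtimes\langle\tau\rangle$. An element $(g,h)\in E\times E$ fixes $a$ and $b$ and multiplies $c_{ij}$ by $g_{ii}h_{jj}$. By comparing eigenlines we see that
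\begin{equation}\label{eq:inW}
a_1<a_2\ \text{ and }\ b_1<b_2\quad\Longrightarrow\quad G\subseteq W .
\end{equation}

\begin{lemma}\label{lem:circle}
\textbf{\textup{(circle subgroups)}}\\
If $G_0$ contains an element whose square is not the identity, then up to conjugation in $N$ the group $G$ contains $\SO(2)\times1$ or $\Delta:=\{(g,g)\mid g\in\SO(2)\}$. This applies in particular if $G$ is infinite.
\end{lemma}

\begin{proof}
We may assume that $(g,h)\in G_0$ and $g^2\ne1$. Then $g$ is a rotation, $a$ is $\SO(2)$-invariant, and $gc=ch$. If $h^2=1$, then $g^2c=c$. So the image of $c$ lies in $\R e_0$, and $\SO(2)\times1\subseteq G$.

If $h^2\ne1$, then $b$ is $\SO(2)$-invariant as well, and $c=\diag(c_{00},c')$. Identify $\langle e_1,e_2\rangle$ with $\C$ and write $c'(z)=\alpha z+\beta\bar z$. Then $\alpha(g-h)=\beta(g-\bar h)=0$. Since $h\ne\bar h$, one of $\alpha,\beta$ vanishes. So $G$ contains $\Delta$ or its conjugate by $(1,r_1)$.

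Finally, an infinite $G$ is a closed subgroup of $N$, so it contains a circle group.
\end{proof}

\section{The classification of \texorpdfstring{$\P^1\times\P^1$}{P1xP1}: infinite groups}
\label{sec:inf}

We treat the two cases of Lemma~\ref{lem:circle} in turn.

Suppose that $\SO(2)\times1\subseteq G$. After a shift, $a=\diag(\kappa,0,0)$, and $c=e_0w^\top$ for some $w\in\R^3$. By acting on the second factor we arrange that $b$ is diagonal with $b_1\le b_2$, and that $w_2=0$ if $b_1=b_2$. In terms of the rows $x^0,x^1,x^2$ of $x$,
\begin{equation}\label{eq:I}
q=(\kappa\eta-b)(x^0)+H,\qquad H:=b(x^1)+b(x^2)+2\,w\cdot(x^1\times x^2).
\end{equation}
Here $H$ is a Hermitian form in $x^1+\Mi x^2\in\C^3$. Its matrix has real part $b$ and determinant $b_0b_1b_2-\sum_jb_jw_j^2$. Let $r$ be the complex rank of $H$ and $s$ the rank of $\kappa\eta-b$.

\begin{proposition}\label{prp:I}
\textbf{\textup{(rotations of one factor)}}\\
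The form \eqref{eq:I} is admissible if and only if $\kappa>0$ and, after scaling to $\kappa=1$,
\[
H\ge0,\quad b_2\le1,\quad b\ne\diag(0,1,1),\quad \eta(v)\ne0\ \text{ for all nonzero }v\in\ker H .
\]
In this case $r\in\{2,3\}$, $s\in\{1,2,3\}$ and $n=2r+s-2$. We have $\dim G=1$ exactly if $b_1<b_2$ or $w_1\ne0$. Then $G\cong\SO(2)$ if no entry of $w$ vanishes, and $G\cong O_{j-1}$ if exactly $j\ge1$ entries vanish. The rows $\mathrm I_{rs}$ of Table~\ref{tab:main} hold.
\end{proposition}

\begin{proof}
We may assume that $q(e_{00})=-\kappa-b_0<0$, since this follows both from admissibility and from the stated conditions. Then $q$ has exactly one negative square if and only if $H\ge0$ and $b_2\le\kappa$.

A complex point $u\otimes v\in Y_8$ lies in the center exactly if
\[
u_0v\in\ker(\kappa\eta-b),\qquad(u_1+\Mi u_2)v\in\ker H,\qquad(u_1-\Mi u_2)v\in\overline{\ker H}.
\]
The numbers $u_1\pm\Mi u_2$ do not both vanish, and $u=(0,1,-\Mi)$ is allowed. So the center misses $Y_8$ exactly if $\ker H$ contains no nonzero $\eta$-isotropic vector. This forces $r\ge2$. Hence $b_2>0$, and we can scale to $\kappa=1$.

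We now decide when $\rho$ is birational. If $r=3$, then $\rho(u\otimes v)$ determines $v$. The same holds at a general point if $\ker H$ is a nonreal line, since we know the projections of $v$ from the distinct points $\ker H$ and $\overline{\ker H}$. In both cases $u$ is then determined as well. If $\ker H$ is a real line, then it is the kernel of $b$ and is spanned by $e_k$ with $k\in\{0,1\}$. The coordinates of $\rho$ then include $x_{00}$, the $x_{1j},x_{2j}$ with $j\ne k$, and also $x_{01}$ if $b_1<1$. So for $b_1<1$ we know a whole column and an entry of every column, which determines a general $u\otimes v$. The remaining case is $b=\diag(0,1,1)$. There $\rho$ is invariant under $(r_0,r_0)$ and so is not birational.

The group $1\times\SO(2)$ fixes $q$ exactly if $b_1=b_2$ and $w_1=0$. Assume that it does not, so that $\dim G=1$. An equivalence between two such forms normalizes $\SO(2)\times1$. By our normalization of $b$ and $w$ it is therefore some $(g,h)\in\OO(2)\times E$. It fixes $b$ and sends $w$ to $(\det g)\,hw$. So the complete invariants are $b$ and the $|w_j|$, and
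\[
G=\{(g,h)\in\OO(2)\times E\mid hw=(\det g)\,w\}.
\]
For $j=0,1,2,3$ vanishing entries this group is $\SO(2)$, $O_0$, $O_1$, $O_2$, respectively.

For $s=3,2,1$ there are $6,5,3$ parameters, because $s=2$ means $b_1<b_2=1$, and $s=1$ means $b_1=b_2=1$, so that $w_2=0\ne w_1$. In particular $j\in\{1,2\}$ if $s=1$. For $r=2$ there is the additional equation $\det H=0$. To realize all cases, choose $b_1,b_2>0$ according to $s$, distinct if $s>1$. Choose a small $w$ with any permitted pattern of zeros, and
\[
b_0\ge(b_1w_1^2+b_2w_2^2)/(b_1b_2-w_0^2).
\]
Strict inequality gives $r=3$. Equality gives $r=2$, with $\ker H$ close to $\C e_0$ and hence not isotropic. If $s=1$, then $b_0>0$. All these forms are admissible, which gives the stated groups and dimensions.
\end{proof}

In the family $\mathrm I_{21}$ the group $\bM(X)$ acts on the unit sphere in $\C^2$ by scalars. These surfaces are therefore covered by great circles; such surfaces are studied in \cite{great}.

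Now suppose that $\Delta\subseteq G$. Then $a_1=a_2$ and $b_1=b_2$, and after rotating one factor $c=\diag(c_{00},\gamma,\gamma)$ with $\gamma\ge0$. We use the coordinates
\begin{gather*}
z_0=x_{00},\qquad z_1=x_{10}+\Mi x_{20},\qquad z_2=x_{01}+\Mi x_{02},\\
z_3=x_{11}-x_{22}+\Mi(x_{21}+x_{12}),\qquad z_4=x_{11}+x_{22}+\Mi(x_{21}-x_{12}).
\end{gather*}
The real points of $Y_8$ are $z=(1,\zeta,\omega,\zeta\omega,\zeta/\omega)$ with $|\zeta|=|\omega|=1$. Equation~\eqref{eq:nf} becomes
\begin{equation}\label{eq:II}
q=\sum_{i=1}^4p_i\,(|z_i|^2-z_0^2)+2\gamma\Re(z_0z_4-z_1\bar z_2),
\end{equation}
where $p_1=b_0-a_1$, $p_2=a_0-b_1$, $p_3+p_4=a_1+b_1$ and $p_4-p_3=c_{00}$. Let $r$ be the rank of the Hermitian form in $(z_1,z_2)$ that appears here, and $s$ the real rank of the part in $(z_0,z_4)$.

\begin{proposition}\label{prp:II}
\textbf{\textup{(diagonal rotations)}}\\
The form \eqref{eq:II} is admissible if and only if, up to a positive factor, one of the following holds.
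\begin{itemize}
\item[\bf a)] $\gamma=1$, $p_1,p_2,p_3>0$, $p_1p_2\ge1$, $p_4\ge0$ and $(p_1,p_2,p_4)\ne(1,1,0)$. Then $n=2r+s$. We have $G\cong O_1$ if $p_1=p_2$, and $G\cong O_0$ otherwise.
\item[\bf b)] $\gamma=0$, $p_3,p_4>0$, $p_1,p_2\ge0$ and $(p_1,p_2)\ne(0,0)$. Then $n=2r+3$. The group $G$ is $T_2$, $T_4$, $\OO(2)^2$ or $\OO(2)\wr\Z_2$, according as neither, only the first, only the second or both of $p_1=p_2$ and $p_3=p_4$ hold.
\end{itemize}
The rows $\mathrm{II}_{rs}$ and the two dS rows with $\dim\bM(X)\ge2$ of Table~\ref{tab:main} hold.
\end{proposition}

\begin{proof}
As before we may assume that $q(e_{00})=-\sum p_i<0$. The form is an orthogonal sum of forms in $(z_1,z_2)$, in $z_3$, in $\Im z_4$ and in $(z_0,\Re z_4)$. The last of these has a negative square. So $q$ has exactly one negative square if and only if all $p_i\ge0$ and $p_1p_2\ge\gamma^2$.

If $p_3=0$, then the point $(\zeta,\omega)=(\infty,\infty)$ lies in the center. If $p_4=\gamma=0$, then $(\infty,0)$ does. Otherwise the coordinates of $\rho$ include
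\[
1,\qquad\zeta\omega,\qquad(\zeta\omega)^{-1},\qquad\zeta/\omega+\omega/\zeta .
\]
As forms of bidegree $(2,2)$ these have no common zero. They generate the field of invariants of the group of four maps $(\zeta,\omega)\mapsto\pm(\zeta,\omega),\pm(\omega,\zeta)$. The other coordinates are, up to conjugation, $\zeta/\omega-\omega/\zeta$ if $p_4>0$, together with $\zeta,\omega$ if $r=2$ or $\sqrt{p_1}\,\zeta-\sqrt{p_2}\,\omega$ if $r=1$. A nontrivial element of the group fixes all of them exactly if $r=0$, or if $p_1=p_2=\gamma$ and $p_4=0$. This proves the criterion for admissibility, and $n$ is read off from the rank.

The quotient $N/T$ is generated by $\tau$, which exchanges $p_1$ and $p_2$, and by $\omega\mapsto\omega^{-1}$, which exchanges $p_3$ and $p_4$. The kernel of its action on the $p_i$ is generated by $\iota\colon(\zeta,\omega)\mapsto(\zeta^{-1},\omega^{-1})$. This gives the groups in b), and $\bD=3,2$ for $r=2,1$. Note that $r=1$ forces $p_1\ne p_2$ there.

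In case a), $T$ acts on the last term of \eqref{eq:II} through a character with kernel $\Delta$. An equivalence between two such forms normalizes $\Delta$, so it lies in $T\langle\iota,\tau\rangle$. Both $\iota$ and $\tau$ fix the last term, so it lies in $\Delta\langle\iota,\tau\rangle\cong\OO(2)\times\Z_2$. This gives the groups, and shows that the $p_i$ are unique up to exchanging $p_1$ and $p_2$. We have $r=1$ exactly if $p_1p_2=1$, and $s=2$ exactly if $p_4=0$; otherwise $r=2$ and $s=3$, respectively. Hence $\bD=r+s-1$. The equality $p_1=p_2$ is possible unless $(r,s)=(1,2)$.
\end{proof}

\begin{remark}\label{rmk:sing}
In case b) with $p_1=0$, the map $\rho$ restricts on each of the fibers $\zeta=0$ and $\zeta=\infty$ to $(\omega:\omega^{-1})$, a double cover of a line. So the surface of type $(2,8,5)$ with $\bM(X)=T$ is singular along two complex conjugate lines.\END
\end{remark}

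\section{The classification of \texorpdfstring{$\P^1\times\P^1$}{P1xP1}: finite groups}
\label{sec:fin}

We first bound the list of finite groups, and then decide for which $n$ each of them occurs.

\begin{lemma}\label{lem:upper}
\textbf{\textup{(finite stabilizers)}}\\
If $G$ is finite, then it is isomorphic to $\Z_2^k$ with $0\le k\le4$, or to $D_4$, $D_4\times\Z_2$ or $W$. If $G$ is isomorphic to $\Z_2^4$ or $W$, then $G_0$ is conjugate to $E\times E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circle} all elements of $G_0$ square to the identity. So the two projections $G_1,G_2\subset\OO(2)$ of $G_0$ are conjugate to subgroups of $E$.

Suppose that all elements of $G$ square to the identity, so that $G$ is elementary abelian. If $G=G_0$, then $G\subseteq G_1\times G_2$. Otherwise $G_0$ commutes with an element that exchanges the factors. It then embeds into $G_1$, and $|G|\le8$.

Now suppose that $\sigma\in G\setminus G_0$ and $\sigma^2\ne1$. After conjugation, $\sigma=(g,1)\tau$. Then $\sigma^2=(g,g)$, so $g$ has order two. With $a_{00}=b_{00}$, invariance under $\sigma$ means that $a=b$ commutes with $g$ and $c=gc^\top$. Conjugating by an element $(h,h)$, we may assume that $g=r_k$ and that $a$ is diagonal with $a_1\le a_2$. With $\{i,j,k\}=\{0,1,2\}$, the equation $c=r_kc^\top$ says that
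\[
c=\gamma\,e_{kk}+\delta\,(e_{ij}-e_{ji}),\qquad\gamma,\delta\in\R .
\]
We claim that $G\subseteq W$. If $k\ne0$, then $G_1$ and $G_2$ lie in the centralizer of $r_k$ in $\OO(2)$, which is $E$. If $k=0$, then $a_1<a_2$, since otherwise $\Delta\subseteq G$. So \eqref{eq:inW} applies.

Thus $G$ is the stabilizer of $c$ in $W$. If $\delta\ne0$, then $G_0=\{1,(r_k,r_k),(r_i,r_j),(r_j,r_i)\}$, and $\sigma$ exchanges the last two elements. So $G\cong D_4$. If $\delta=0\ne\gamma$, then
\[
G=\langle(r_k,1),\tau\rangle\times\langle(r_i,r_i)\rangle\cong D_4\times\Z_2 .
\]
If $c=0$, then $G=W$.
\end{proof}

\begin{proposition}\label{prp:high}
\textbf{\textup{(finite groups for $n\ge4$)}}\\
For each $4\le n\le7$, all eight groups of Lemma~\ref{lem:upper} occur for the type $(2,8,n)$.
\end{proposition}

\begin{proof}
We deform the $W$-invariant form $q$ with $c=0$ and the following data:
\[
\begin{array}{c|cccc}
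n&7&6&5&4\\\hline
a=b&\diag(3,1,2)&\diag(2,0,1)&\diag(2,1,2)&\diag(1,0,1)\\
K&0&\langle e_{11}\rangle&\langle e_{02},e_{20}\rangle&\langle e_{11},e_{02},e_{20}\rangle
\end{array}
\]
In each case $d_{00}$ is the only negative coefficient. The complex matrices of rank one in $K':=\langle e_{11},e_{02},e_{20}\rangle$ are the multiples of the three generators, and these are not on $Y_8$. For $u_0=v_0=1$, the coordinates of $\rho$ include $1,u_1,v_1,u_1v_2,u_2v_1$. So $q$ is admissible.

Let $L$ be the $W$-invariant space of all forms \eqref{eq:nf}. Such a form restricts on $K'$ to
\begin{multline*}
(a_1+b_1)x_{11}^2+(a_0-b_2)x_{02}^2+(b_0-a_2)x_{20}^2\\
-2(c_{11}x_{02}x_{20}+c_{02}x_{11}x_{20}+c_{20}x_{11}x_{02}).
\end{multline*}
So $L$ surjects onto the quadratic forms on $K$. As in Lemma~\ref{lem:dim}, the forms in $L$ of rank $n+2$ make up, near $q$, a $W$-invariant manifold $\Sigma$ with tangent space $L_0=\{f\in L\mid f|_K=0\}$. A $W$-equivariant linear projection $L\to L_0$, applied to $q'-q$, maps a neighborhood of $q$ in $\Sigma$ diffeomorphically and equivariantly onto a neighborhood of $0$. Forms in $\Sigma$ near $q$ are admissible by Lemma~\ref{lem:adm}c, and their groups lie in $W$ by \eqref{eq:inW}. Hence the stabilizer in $W$ of any $f\in L_0$ is the full group of a surface of type $(2,8,n)$.

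It remains to choose forms $f\in L$ that vanish on $K'$. For $a=b=0$ and $c=0$, $e_{22}$ or $e_{01}-e_{10}$, the stabilizer is $W$, $D_4\times\Z_2$ or $D_4$, as computed in Lemma~\ref{lem:upper}. For $a=\diag(0,0,1)$ and $b=\diag(1,0,0)$ the stabilizer lies in $E\times E$, because $a_2-a_1\ne b_2-b_1$. The four characters by which $E\times E$ acts on $c_{00},c_{01},c_{10},c_{12}$ have trivial common kernel, so they are independent. If $4-k$ of these entries are nonzero and all other entries of $c$ vanish, then the stabilizer is $\Z_2^k$.
\end{proof}

For $n=3$ we need \cite[Main Theorem~1.1]{sko}, but only to exclude the trivial group.

\begin{theoremext}\label{thm:sk}
\textbf{\textup{[Skopenkov--Krasauskas, 2019]}}\\
Suppose that through each point of an analytic surface in $\R^3$ there pass two transversal circular arcs, which lie in the surface and depend analytically on the point. Then the surface is M\"obius equivalent to a subset of one of the following:
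\begin{itemize}
\item[\bf a)] $\{p+p'\mid p\in C,\ p'\in C'\}$ for circles $C,C'\subset\R^3$;
\item[\bf b)] $\{2\,(p\times p')/|p+p'|^2\mid p\in C,\ p'\in C',\ p+p'\ne0\}$ for circles $C,C'$ in the unit sphere;
\item[\bf c)] $\{x\mid Q(x,|x|^2)=0\}$ for a real polynomial $Q$ of degree one or two.
\end{itemize}
\end{theoremext}

\begin{proposition}\label{prp:three}
\textbf{\textup{(finite groups for $n=3$)}}\\
The finite groups for the type $(2,8,3)$ are exactly $\Z_2$, $\Z_2^2$, $\Z_2^3$, $D_4$ and $D_4\times\Z_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:upper} it suffices to prove three claims.

\emph{Claim 1: $G$ is not trivial.}
Apply Theorem~\ref{thm:sk} to a small piece of $X$. Case c) is excluded by the degree. The sets in a) and b) are rational images of $C\times C'$, so their Zariski closure is irreducible and equals $X$. The set in a) is symmetric about the sum of the two centers. In b), let $\varphi$ be the reflection in a plane that contains the axes of both circles. It preserves $C$ and $C'$, and $\varphi p\times\varphi p'=-\varphi(p\times p')$. So $-\varphi$ is a nontrivial symmetry.

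\emph{Claim 2: $G$ is neither $\Z_2^4$ nor $W$.}
Otherwise we may assume that $G_0=E\times E$. Then $q$ is as in \eqref{eq:nf} with $c=0$. Since $G$ is finite, $a_1\ne a_2$ and $b_1\ne b_2$. As $q$ has rank five, four of the numbers $d_{ij}=\eta_i\eta_j(\eta_ia_i+\eta_jb_j)$ vanish. Two of these lie in one row, so $b_j=-b_0$ for some $j\in\{1,2\}$. Hence $d_{i0}=-d_{ij}$ for $i=1,2$. The only negative coefficient is $d_{00}$, so $d_{10}=d_{20}=0$. This gives $a_1=a_2$, a contradiction.

\emph{Claim 3: The five remaining groups occur.}
We use products of circles in the quaternions, as in \cite{sko}. Put $\mathbf j'=\mathbf j\cos\theta+\mathbf k\sin\theta$ and $\mathbf k'=\mathbf i\mathbf j'$, and
\[
A(u)=u_0+\varepsilon(u_1\mathbf i+u_2\mathbf j),\qquad B(v)=v_0+\varepsilon\nu(v_1\mathbf i+v_2\mathbf j').
\]
Let $f$ be the linear map on $V$ with $f(u\otimes v)=A(u)B(v)$. The form
\[
q=\varepsilon^{-2}\bigl(|f|^2-(1+\varepsilon^2)(1+\varepsilon^2\nu^2)\,x_{00}^2\bigr)
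\]
vanishes on $Y_8$ and has rank at most five. If $u,u',v,v'$ have zeroth coordinate 1, and $\xi=u\times u'$, $\chi=v\times v'$, then
\begin{align*}
\overline{A(u')}A(u)&=1+\varepsilon^2+\varepsilon^2\eta(u,u')+\varepsilon(-\xi_2\mathbf i+\xi_1\mathbf j+\varepsilon\xi_0\mathbf k),\\
B(v)\overline{B(v')}&=1+\varepsilon^2\nu^2+\varepsilon^2\nu^2\eta(v,v')+\varepsilon\nu(-\chi_2\mathbf i+\chi_1\mathbf j'-\varepsilon\nu\chi_0\mathbf k').
\end{align*}
The real part of their product is the inner product of $f(u\otimes v)$ and $f(u'\otimes v')$. Comparison with \eqref{eq:abc} gives $a=\nu^2\diag(1,\varepsilon^2,\varepsilon^2)$, $b=\diag(1+\varepsilon^2\nu^2,0,0)$ and
\[
c=-\nu\begin{pmatrix}-\varepsilon^2\nu\cos\theta&\varepsilon\sin\theta&0\\ \varepsilon\nu\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix}.
\]
These balanced forms extend to $\varepsilon=0$, still with rank at most five. At $(\varepsilon,\nu,\theta)=(0,1,\pi/2)$ we obtain
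\[
q=(x_{10}+x_{01})^2+x_{20}^2+x_{02}^2-2x_{00}(x_{00}+x_{11}),
\]
which defines the Bohemian dome of \SEC{intro}. If $u\otimes v\in Y_8$ lies in its center, then by symmetry we may assume that $u_0=0$. Then $u_1u_2\ne0$, so $v_0=v_1=0$, which is impossible. For $u_0=v_0=1$ we have $u_1-v_1=(v_2^2-u_2^2)/(u_1+v_1)$, so $\rho$ is birational. By Lemma~\ref{lem:adm}c all nearby parameters give admissible forms with $n=3$.

The lower right $2\times2$ block of $c$ is diagonal with distinct singular values, so $G\subseteq W$. If $\nu=1$, then $a=b+\varepsilon^2\eta$ and $c=c^\top$, so $\tau\in G$. For $\nu\ne1$ close to 1 we have $d_{01}=\nu^2\ne1=d_{10}$, so $G=G_0$. From the nonzero entries of $c$ we read off $G$:
\[
\begin{array}{l|cc}
&\nu\ne1&\nu=1\\\hline
\varepsilon=0,\ \theta=\pi/2&\Z_2^3&D_4\times\Z_2\\
\varepsilon\ne0,\ \theta=\pi/2&\Z_2^2&D_4\\
\varepsilon\ne0,\ \theta\ne\pi/2&\Z_2&\Z_2^2
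\end{array}
\]
This proves Claim~3.
\end{proof}

\section{The classification of sextic blowups}
\label{sec:six}

In this section $n\in\{4,5\}$. By Lemma~\ref{lem:adm}c, a form with one negative square is admissible exactly if it has rank seven, or it has rank six and its kernel is not a point of $Y$.

We will use the following observation twice. Suppose that $q$ has rank six and one negative square, and that $q_*\in I_2(Y)$ does not vanish on its kernel. Then $q$ is admissible, and $t\mapsto\det(q+tq_*)$ has a simple zero at $0$. Hence
\begin{equation}\label{eq:adj}
\begin{gathered}
\text{for each $q'\in I_2(Y)$ near $q$ there is a small $t$}\\
\text{such that $q'+tq_*$ is admissible with $n=4$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prp:dp}
\textbf{\textup{(dP6)}}\\
Theorem~\ref{thm:main} holds for the types $(3,6,4)$ and $(3,6,5)$.
\end{proposition}

\begin{proof}
In the coordinates of \SEC{inf}, we can move the centers of blowup to $(\zeta,\omega)=(0,\infty)$ and $(\infty,0)$. Thus $V=\R\oplus\C^3$, and the real points of $Y_6$ are
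\[
(z_0,z_1,z_2,z_3)=(1,\zeta_1,\zeta_2,\zeta_3),\qquad|\zeta_i|=1,\quad\zeta_1\zeta_2\zeta_3=1 .
\]
The complex automorphism group is $(\C^*)^2\rtimes(S_3\times\Z_2)$ \cite[Section~8.4]{dol}, so $\aut(Y_6)=T_{12}$. Since $\dim I_2(Y_6)=9$, its elements are
\[
q=\sum_{i=1}^3p_i\,(|z_i|^2-z_0^2)+2\Re\sum_{i=1}^3m_i\,(z_jz_k-z_0\bar z_i),\qquad p\in\R^3,\ m\in\C^3,
\]
where $\{i,j,k\}=\{1,2,3\}$. The invariant vector $(1,0,0,0)$ is the mean of the real points. By Lemma~\ref{lem:adm}d an admissible form is negative on it. So $\sum p_i>0$, and $G:=\bG(X_q)$ is the stabilizer of $q$.

An element $(t_1,t_2,t_3)\in T$ multiplies $m_i$ by $t_i$. The group $S_3$ permutes the indices, and $\iota$ conjugates the $m_i$. The $T$-orbit of $q$ is determined by the $p_i$, the $|m_i|$ and $m_1m_2m_3$. Hence the image of $G$ in $S_3\times\langle\iota\rangle$ is $P\times\langle\iota\rangle$ if $m_1m_2m_3$ is real, and $P$ otherwise. Here $P$ is the stabilizer of the triple of pairs $(p_i,|m_i|)$, so it is $1$, $\Z_2$ or $S_3$.

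\emph{Case 1: $m=0$.} The form is admissible exactly if all $p_i>0$. Then $n=5$ and $\bD=2$, and $G$ is $T_2$, $T_4$ or $T_{12}$ according to $P$.

\emph{Case 2: exactly one $m_i$ is nonzero.} We may assume that $m=(0,0,1)$, so that $G\cap T=\{(t,\bar t,1)\}$. The form is the orthogonal sum of the Hermitian form $p_1|z_1|^2+p_2|z_2|^2+2\Re(z_1z_2)$ in $(z_1,\bar z_2)$, of $p_3(\Im z_3)^2$, and of
\[
p_3(\Re z_3)^2-2z_0\Re z_3-(p_1+p_2+p_3)z_0^2 .
\]
So it has one negative square and rank at least six exactly if $p_1>0$, $p_1p_2>1$ and $p_3\ge0$. For $p_3=0$ the kernel $(0,0,0,\Mi)$ is not on $Y_6$. The parameters are unique up to exchanging $p_1$ and $p_2$. Hence $(n,\bD)=(5,3)$ for $p_3>0$, and $(n,\bD)=(4,2)$ for $p_3=0$. If $p_1\ne p_2$, then $G\cong O_0$. If $p_1=p_2$, then $\iota\cdot(1\,2)$ is an additional central involution and $G\cong O_1$.

\emph{Case 3: at least two $m_i$ are nonzero.} Then $G\cap T=1$, and $G$ is one of the five listed groups. Near any form with $p_1=p_2=p_3$ and $m_1=m_2=m_3>0$ all five occur, as we see by perturbing the $p_i$ and the argument of $m_1$. For $n=5$ we take $p_i=1$ and $m_i$ small. For $n=4$ we take $p_i=2$ and $m_i=1$. With $z_i=u_i+\Mi v_i$, this form is
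\[
\sum_{i<j}(v_i-v_j)^2+\sum_iu_i^2+(u_1+u_2+u_3-z_0)^2-7z_0^2 .
\]
It has one negative square and kernel $(0,\Mi,\Mi,\Mi)$. We apply \eqref{eq:adj} with $q_*=\sum(|z_i|^2-z_0^2)$. As $q_*$ is $\aut(Y_6)$-invariant, adding $tq_*$ does not change the stabilizer. Lemma~\ref{lem:dim} gives $\bD=n+1$.
\end{proof}

\begin{proposition}\label{prp:wdp}
\textbf{\textup{(weak dP6)}}\\
Theorem~\ref{thm:main} holds for the types $(2,6,4)$ and $(2,6,5)$.
\end{proposition}

\begin{proof}
We use coordinates $(\zeta,t)$ on $\S^1\times\S^1$ whose real locus is $|\zeta|=1$, $t\in\R\cup\{\infty\}$. We move the centers of blowup to $(0,\infty)$ and $(\infty,\infty)$. Thus $V=\R^3\oplus\C^2$, and $Y_6'$ is the Zariski closure of the points
\[
(y_0,y_1,y_2,z_0,z_1)=(1,t,t^2,\zeta,t\zeta).
\]
The negative curves of the blowup lie in its toric boundary. The two exceptional curves are the only $(-1)$-curves that meet the unique $(-2)$-curve. So automorphisms descend to $\S^1\times\S^1$ and preserve the pair of centers. Hence $\aut(Y_6')$ is the product of $\OO(2)$, acting on $\zeta$, and the group of affine maps of $t$.

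The nine-dimensional space $I_2(Y_6')$ consists of the forms
\begin{align*}
q={}&\kappa\,(y_1^2-y_0y_2)+h(\Re z)+h(\Im z)-h(y_0,y_1)+2\gamma\Im(\bar z_0z_1)\\
&+2\Re\bigl(m_1(y_0z_1-y_1z_0)+m_2(y_1z_1-y_2z_0)\bigr),
\end{align*}
where $h$ is a real binary quadratic form, $\kappa,\gamma\in\R$ and $m\in\C^2$.

\emph{Claim: If $q$ is admissible, then $h$ is positive definite.}
The mean of the circle with parameter $t$ is $(1,t,t^2,0,0)$, where $q$ takes the value $-h(1,t)$. So $h(1,t)>0$ by Lemma~\ref{lem:adm}d. Suppose that $h(0,1)=0$. Then $q$ vanishes on the three-dimensional real space $\Pi=\{y_0=y_1=z_0=0\}$. Since $V/K$ is Lorentzian, $\dim(K\cap\Pi)\ge2$. But the plane $\P(\Pi\otimes\C)$ contains a line of $Y_6'$, formed by the limits along $t=\alpha\zeta$, $\zeta\to\infty$, for $\alpha\in\C^*$. This line meets the center, a contradiction.

Automorphisms act on $h(1,t)$ by substitution. So we may normalize to $h(1,t)=1+t^2$, and the remaining equivalences form the group $\OO(2)\times\{t\mapsto\pm t\}$. This group fixes $\kappa$. Its rotations fix $\gamma$ and multiply $m$ by a unit complex number, and
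\[
\zeta\mapsto\zeta^{-1}:\ (\gamma,m_1,m_2)\mapsto(-\gamma,\bar m_1,\bar m_2),\qquad
t\mapsto-t:\ (\gamma,m_1,m_2)\mapsto(-\gamma,-m_1,m_2).
\]

\emph{Case 1: $m=0$.} Here
\[
q=|z_0|^2+|z_1|^2+2\gamma\Im(\bar z_0z_1)+(\kappa-1)y_1^2-y_0(y_0+\kappa y_2).
\]
It has one negative square and rank at least six exactly if $|\gamma|<1$ and $\kappa\ge1$. For $\kappa=1$ the kernel is the $y_1$-axis, on which $q_*:=y_1^2-y_0y_2$ does not vanish. The complete invariants are $\kappa$ and $|\gamma|$. Hence $(n,\bD)=(5,2)$ for $\kappa>1$, and $(n,\bD)=(4,1)$ for $\kappa=1$. The group is $O_1$ if $\gamma=0$, and $O_0$ otherwise.

\emph{Case 2: $m\ne0$.} No nontrivial rotation fixes $q$. So $\bG(X_q)$ is isomorphic to the stabilizer in $\Z_2^2$ of the $\SO(2)$-orbit of $q$. This orbit is determined by $\kappa,\gamma,|m_1|,|m_2|$ and $m_1\bar m_2$. The group is $\Z_2^2$ if $\gamma=m_2=0$, it is $\Z_2$ if $\gamma\ne0=m_2$, and it is trivial if $\gamma,m_1,m_2$ are real and nonzero. We take $\gamma$ and $m$ small. For $n=5$ we put $\kappa=2$, and for $n=4$ we choose $\kappa$ near 1 by \eqref{eq:adj}. Lemma~\ref{lem:dim} gives $\bD=n$.
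\end{proof}

\section{Darboux cyclides revisited}
\label{sec:cyc}

The normal forms and the way of counting circles in this section are known; see \cite{tak,pot}. We recall them briefly in order to compute the groups.

\begin{proposition}\label{prp:cyc}
\textbf{\textup{(Darboux cyclides)}}\\
Theorem~\ref{thm:main} holds for the types $(\lambda,4,3)$.
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the Lorentz form on $\R^5$. We identify M\"obius transformations with the Lorentz transformations that preserve the time orientation. The surface $X$ is cut out on $\S^3$ by $\langle x,Ax\rangle=0$, where $A$ is self-adjoint and unique up to $A\mapsto\alpha A+\beta$. Thus $g\in\bG(X)$ exactly if $gAg^{-1}=\alpha A+\beta$ for some $\alpha,\beta\in\R$.

\emph{Case 1: $A$ has a real null eigenvector.}
It is a singular point of $X$, and stereographic projection from it gives a nonspherical quadric $Z\subset\R^3$. The circles of $X$ are the circles and lines of $Z$. Let $\alpha_1\le\alpha_2\le\alpha_3$ be the eigenvalues of the quadratic part of $Z$. There is no pencil of circular sections if $\alpha_2=0$. Otherwise there are two if the $\alpha_i$ are distinct, and one if they are not. Adding the pencils of lines, we find that $\lambda\ge2$ exactly for the following quadrics:
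\begin{center}\small
\begin{tabular}{lccl}
$Z$&$\lambda$&$\bD$&$\bG(X)$\\\hline
elliptic hyperboloid of one sheet&4&2&$\Z_2^3$\\
circular hyperboloid of one sheet&3&1&$O_1$\\
elliptic cone&3&2&$\Iso\times\Z_2^3$\\
elliptic cylinder&3&1&$\Iso\times\Z_2^2$\\
circular cone&2&1&$\Iso\times O_1$\\
circular cylinder&2&0&$\Iso\times O_0$\\
triaxial ellipsoid, elliptic hyperboloid of two sheets&2&2&$\Z_2^3$\\
elliptic paraboloid&2&1&$\Z_2^2$\\
hyperbolic paraboloid&2&1&$\Z_2^2$, or $D_4$ if $\alpha_1=-\alpha_3$
\end{tabular}
\end{center}
We justify the last two columns. If $Z$ is not a cone, then the center of projection is the only real singular point of $X$. So symmetries and equivalences are Euclidean similarities, and the entries follow from the principal axis form. If $Z$ is a cone with vertex $0$, then the real singular points are $0$ and $\infty$. The stabilizer of this pair is $\Iso\times\OO(3)$, where the first factor acts on $\log|x|$ and preserves every cone. The stabilizer of $Z$ in $\OO(3)$ is $\Z_2^3$ or $O_1$. It also follows that M\"obius equivalent cones are congruent.

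From now on $A$ has no real null eigenvector. We split off spacelike eigenvectors as long as possible. The remaining Lorentzian subspace contains an invariant line or plane without spacelike or null eigenvectors. This line or plane is Lorentzian. Its orthogonal complement in that subspace is Euclidean and invariant, and hence zero. So we are left with a timelike line, or with a Lorentzian plane on which $A$ has nonreal eigenvalues. After normalizing, $X$ has one of the equations
\begin{align}
a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2&=0,\qquad a_i\ne0,\label{eq:c1}\\
2x_0x_1+a_2x_2^2+a_3x_3^2+a_4x_4^2&=0,\label{eq:c2}
\end{align}
with the $a_i$ in increasing order. No three $a_i$ are equal, since $X$ lies on no quadric of rank at most two, and in \eqref{eq:c1} both signs occur. Conversely, under these conditions the intersection with $\S^3$ has finitely many singular points and a smooth real point. It is therefore an irreducible quartic surface.

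The plane of a circle in $X$ lies in exactly one quadric $\langle x,(A-\mu)x\rangle=0$, and $\mu$ is real. A general real point $x\in X$ lies on two real planes of this quadric if its signature is $(2,2)$, on one if it is indefinite of rank three, and on none otherwise. Each such plane contains the vertex of the quadric. As $x$ is not orthogonal to the vertex, the plane is not tangent to $\S^3$ at $x$, and it cuts out a circle. This computes $\lambda$.

\emph{Case 2: equation \eqref{eq:c1}.}
Symmetries and equivalences fix the unique timelike eigenline. So $\bG(X)$ consists of the $g\in\OO(4)$ that preserve the equation up to sign. Up to a change of sign of the equation, $\lambda\ge2$ exactly in the following cases:
\begin{center}\small
\begin{tabular}{lccll}
coefficients&$\lambda$&$\bD$&$\bG(X)$&name\\\hline
$a_1<a_2<0<a_3<a_4$&6&3&$\Z_2^4$, or $W$ if $a_1+a_4=a_2+a_3=0$&Blum\\
$a_1=a_2<0<a_3<a_4$&5&2&$O_2$&Perseus\\
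$a_1=a_2<0<a_3=a_4$&4&1&$\OO(2)^2$, or $\OO(2)\wr\Z_2$ if $a_1+a_4=0$&ring\\
$a_1<0<a_2<a_3<a_4$&2&3&$\Z_2^4$&
\end{tabular}
\end{center}
The larger groups are obtained by adjoining the permutation $(1\,4)(2\,3)$ of the coordinates.

\emph{Case 3: equation \eqref{eq:c2}.}
We have $\lambda=2$ if $a_2<a_3<a_4$, and $\lambda=1$ otherwise. Symmetries and equivalences preserve the pair of eigenvalues $\pm\Mi$, so $\beta=0$ and $\alpha=\pm1$. They act on the $(x_0,x_1)$-plane as $\diag(1,\alpha)$. Hence $\bD=3$. The symmetries with $\alpha=1$ form the group $\Z_2^3$. A symmetry with $\alpha=-1$ exists exactly if $a_3=a_2+a_4=0$. The group then consists of the signed permutations of $x_2,x_4$ together with the sign of $x_3$, so it is $D_4\times\Z_2$.

Sorting the three cases by type and by $\dim\bM(X)$ gives the rows of Table~\ref{tab:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
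We go through Theorem~\ref{thm:types}. The group of $\S^2$ is $\operatorname{PO}(3,1)$. The Veronese surface consists of the symmetric $3\times3$ matrices $x$ of rank one, and its sphere is given by $\operatorname{tr}\operatorname{cof}(x)=0$ \cite{kol}. Its automorphisms are $x\mapsto gxg^\top$ with $g\in\operatorname{SL}(3,\R)$. Such a map preserves the sphere exactly if $g^\top g$ is scalar, so the group is $\SO(3)$.

The quartics in $\S^3$ are covered by Proposition~\ref{prp:cyc}, and the sextics by Propositions~\ref{prp:dp} and~\ref{prp:wdp}. For an octic we choose a balanced form by Proposition~\ref{prp:bal}. If its group is infinite, then Lemma~\ref{lem:circle} and Propositions~\ref{prp:I} and~\ref{prp:II} apply. If it is finite, then Lemma~\ref{lem:upper} and Propositions~\ref{prp:high} and~\ref{prp:three} give the groups, and Lemma~\ref{lem:dim} gives $\bD=13-\binom{8-n}2$.

The table contains ten finite groups, six groups of dimension one, seven of dimension two, and two of higher dimension. The infinite ones are distinguished by dimension, compactness and number of components, except for $T_4$ and $\OO(2)^2$. The centers of these two have order 2 and 4, respectively.
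\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group $\bG(X)$ is real algebraic, so it is finite or has positive dimension. Parts a) and b) are now read off from Table~\ref{tab:main}, where $W$ occurs for each $3\le n\le7$. Apart from the exceptions in c), all listed groups are compact. A compact group of M\"obius transformations fixes a timelike vector, so it is conjugate to a subgroup of $\OO(n+1)$.
\end{proof}

\end{document}
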